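\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\tv}{\tilde v}
\newcommand{\hv}{\hat v}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Prescribed mean curvature of optimal growth]{Hypersurfaces of prescribed
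mean curvature in Lorentzian manifolds: the optimal growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve $H=f(x,\nu)$ between barriers in a spatially compact spacetime of
dimension $n+1$ when $|f|\le g\,\Phi(\tv)$, where $\tv$ is the tilt of the normal,
$g\in L^p$, $n<p\le\infty$, and $\int^\infty\Phi^{-p/(p-n+1)}=\infty$. Existence
fails whenever the integral converges. The borderline case $g\in L^{n,1}$ is
treated as well.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A closed space-like hypersurface of prescribed mean curvature $f$ is usually found
by enclosing it between two barriers. Gerhardt \cite{G83} showed that, in a
globally hyperbolic manifold with a compact Cauchy hypersurface, barriers suffice
whenever $f=f(x)$ is bounded. In \cite{G00} he obtained the solution from a
curvature flow, without the restrictions imposed by Ecker and Huisken \cite{EH}.
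Bartnik \cite{B84,B88} allowed $f$ to depend on the normal $\nu$, provided $f$ is
of class $C^1$ and satisfies structure conditions.

Unbounded $f$ have been studied mainly for graphs in Minkowski space $\R^{n+1}$.
There, solutions are strictly space-like if $f\in L^p(\R^n)$, $p>n$, by the work of
Bonheure and Iacopetti \cite{BI} and Haarala \cite{Ha}. De Filippis and Mingione
\cite{DFM} recently reached the Lorentz space $L^{n,1}$ for $n\ge3$, and
$L^2(\log L)^\alpha$, $\alpha>2$, for $n=2$. In curved spacetimes, Maniscalco and
Mari \cite{MM} constructed weak solutions of the Dirichlet problem for singular
data and $n=2$; they also discuss the obstacles to carrying the flat arguments over.

We determine which right-hand sides the barrier theorem tolerates, in every
dimension $n\ge2$ and without curvature assumptions. Let $\tv$ be the tilt of $\nu$
and $\Phi$ a non-decreasing function. For $n<p\le\infty$, all problems with
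barriers and with $|f(x,\nu)|\le g\,\Phi(\tv)$, $g\in L^p$, are solvable \emph{if and
only if}
\[
\int_1^\infty\Phi(r)^{-\frac p{p-n+1}}\,dr=\infty .
\]
No derivative of $f$ is needed. For $p=\infty$ this is a condition of Nagumo type,
and it admits the growth $\tv\log\tv$. Existence persists for $g\in L^{n,1}$, but
not for $g\in L^n$. In this borderline case we find the sharp condition for
regularly varying $\Phi$ if $n\ge3$, while a logarithmic gap remains if $n=2$,
cf.\ Remark~\ref{R}. We make no assertion about the flow.

The gradient estimate comes from a maximum principle for pairs of points. The
doubling of variables is taken from Ishii and Lions \cite{IL} and Andrews and
Clutterbuck \cite{AC}, and one of its two cases is a quantitative relative of the
anti-peeling theorem of Bartnik and Simon \cite{BS}. We also borrow the correctors
of \cite{CCKS}, Savin's restriction to small test functions \cite{Sa}, and the
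scaling of the Penrose limit \cite{Pe}.

Section~\ref{S1} fixes the notation, and Section~\ref{S2} contains the statements.
In Section~\ref{S3} we compare graphs in almost flat charts with maximal graphs.
Section~\ref{S4} selects the points at which this is done, and the
$C^1$-estimate follows in Section~\ref{S5}. The solution is constructed in
Section~\ref{S6}, and the counterexamples in Section~\ref{S7}.

\section{Notations and definitions}\label{S1}

Let $N$ be a smooth globally hyperbolic manifold with a compact connected Cauchy
hypersurface $\so$ of dimension $n\ge2$. By \cite{BeS}, $N=\R\times\so$ and
\[
\bar g=e^{2\psi}\{-dt^2+\sigma_{ij}(t,x)\,dx^idx^j\}.
\]
The graph of $u\in C^1(\so)$ is \emph{space-like} if $|Du|^2=\sigma^{ij}(u,x)u_iu_j<1$.
It is then achronal, since a future directed time-like curve can cross it only
upwards. Its \emph{tilt} is $\tv=(1-|Du|^2)^{-1/2}$. As in \cite{G00}, the mean
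curvature $H=H[u]$ refers to the past directed normal $\nu$; it is defined a.e.\
if $u\in W^{2,n}$. We have
\[
H[u]=-A^{ij}(x,u,Du)D_{ij}u+b(x,u,Du),
\]
where $D$ is the connection of $\sigma(0,\cdot)$, the coefficients are smooth for
$|Du|<1$, and $(A^{ij})>0$. In Minkowski space, whose metric we call $\eta$,
\[
H=-\dv\cA(Du)=-a^{ij}(Du)u_{ij},\qquad \cA(\xi)=\frac{\xi}{\sqrt{1-|\xi|^2}},\quad
(a^{ij})=D\cA\ge I.
\]
By the \emph{maximum principle} we mean that $w\in W^{2,n}$ has no interior local
maximum if $\tilde a^{ij}w_{ij}>0$ a.e.\ for bounded, uniformly elliptic
coefficients $\tilde a^{ij}$ \cite[Theorem 9.6]{GT}.

Let $g^*$ be the decreasing rearrangement of $|g|$. The norm of $L^{n,1}$ is
\[
\norm g_{n,1}=\int_0^\infty g^*(m)\,m^{\frac1n-1}dm=n\int_0^\infty|\{|g|>\lambda\}|^{\frac1n}d\lambda .
\]
We write $\cL^p=L^p$ for $n<p\le\infty$ and $\cL^n=L^{n,1}$, and we put
\[
\beta=1-\frac{n-1}p,\qquad q=\frac{11n}{12},\qquad
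\cM_g(m)=m^{\frac1n}\Bigl(\frac1m\int_0^m(g^*)^q\Bigr)^{\frac1q}.
\]
If the sets $E_k$ have bounded overlap, then
\begin{equation}\label{lor}
\int_0^\infty\cM_g(m)\frac{dm}m\le c\norm g_{n,1},\qquad
\sum_k\norm{g1_{E_k}}_{n,1}^n\le c\norm g^n_{n,1}.
\end{equation}
The first inequality follows from
$(\int_0^m(g^*)^q)^{1/q}\le\int_0^mg^*(r)r^{1/q-1}dr$ and Fubini's theorem, the
second from Minkowski's inequality. We write $a\approx b$ for $c^{-1}b\le a\le cb$.

\section{The existence problem}\label{S2}

Let $M_i=\graph u_i$, $i=1,2$, be space-like, with $u_1\le u_2$ and
$D^2u_i\in\cL^p$. Let $f=f(t,x,\nu)$ be a Borel function, defined for
$u_1(x)\le t\le u_2(x)$ and past directed unit vectors $\nu$, and continuous in
$(t,\nu)$ for a.e.\ $x$.

\begin{dfn}
$M_1,M_2$ are \emph{barriers} for $f$ if $H\le f$ a.e.\ on $M_1$ and $H\ge f$ a.e.\
on $M_2$, where $f$ is evaluated at the respective normals.
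\end{dfn}

Throughout, $\Phi:[1,\infty)\to(0,\infty)$ is continuous and non-decreasing.

\begin{dfn}
Let $n\le p\le\infty$. We call $\Phi$ \emph{$p$-admissible} if
\begin{equation}\label{adm1}
\int_1^\infty\Phi(r)^{-1/\beta}\,dr=\infty,
\end{equation}
or if $p=n\ge3$ and $\Phi(r)=r^{1/n}\omega(r)$, where $\omega$ is non-decreasing and
\begin{equation}\label{adm2}
\lim_{r\to\infty}\frac{\omega(2r)}{\omega(r)}=1,\qquad\int_1^\infty\frac{dr}{r\,\omega(r)}=\infty .
\end{equation}
\end{dfn}

\begin{thm}\label{T1}
Let $n\le p\le\infty$, let $M_1,M_2$ be barriers for $f$, and assume
\begin{equation}\label{growth}
|f(t,x,\nu)|\le c_0\tv+g(x)\Phi(\tv)
\end{equation}
with $g\in\cL^p(\so)$ and $p$-admissible $\Phi$. Then $H=f$ has a space-like
solution $M=\graph u$ with $u\in C^1(\so)$ and $u_1\le u\le u_2$. If $p<\infty$, then
$D^2u\in\cL^p$; if $p=\infty$, then $u\in W^{2,r}$ for all $r<\infty$.
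\end{thm}

If $f$ is locally of class $C^{0,\alpha}$, Schauder theory gives $u\in C^{2,\alpha}$.
Thus \cite[Theorem 2.2]{G00} is contained in the case $p=\infty$, $\Phi=1$.

\begin{thm}\label{T2}
Assume one of the following:
\begin{itemize}
\item[(i)] $n<p\le\infty$ and $\int_1^\infty\Phi^{-1/\beta}<\infty$;
\item[(ii)] $p=n$ and $\int_1^\infty r^{1/n-1}\Phi(r)^{-1}dr<\infty$.
\end{itemize}
Then, in the product of $\R$ with a flat torus, there is an $f$ with
$|f|\le g\,\Phi(\tv)$, $g\in\cL^p$, for which two time slices are barriers, but
$H=f$ has no space-like solution in $C^1\cap W^{2,n}$ between them. There is also
such an $f$ with $\Phi=1$ and $g\in L^n$.
\end{thm}

\begin{rem}\label{R}
Let $\Phi(r)=r^\beta(1+\log r)^\gamma$, $\gamma\ge0$. For $p>n$, existence holds in
general exactly when $\gamma\le\beta$, and for $p=n\ge3$ exactly when $\gamma\le1$.
For $p=n=2$ it holds when $\gamma\le\frac12$ and fails when $\gamma>1$; we leave the
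remaining exponents open.
\end{rem}

The mean curvatures with respect to $\bar g$ and $e^{-2\psi}\bar g$ satisfy
$e^\psi H-\tilde H=O(\tv)$, the difference being a smooth function of $(t,x,\nu)$.
Such a term is allowed in \eqref{growth}, so we assume from now on that $\psi=0$.

\section{Almost maximal graphs}\label{S3}

In this section constants depend only on $n$. Let $\hat g$ be a metric on
$\mathcal Z=[-3,3]\times\bar B_1\ni z=(z^0,y)$ with $\norm{\hat g-\eta}_{C^1}\le\e$,
where $\e$ is small. Let $\f\in C^1(\bar B_1)\cap W^{2,n}$, $\f(0)=0$, have a
space-like graph with mean curvature $\hat H$. Then $|D\f|\le2$. The area element
is $\hv^{-1}dy$, where $\hv^{-2}=P(y,\f,D\f)$ and $P(y,z^0,\xi)$ is a quadratic
polynomial in $\xi$ whose coefficients differ from those of $1-|\xi|^2$ by $O(\e)$
in $C^1$. The first variation of area therefore gives, for Lipschitz $\zeta\ge0$
with compact support,
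\begin{equation}\label{var}
\Bigl|\int\hv\,(D\f+O(\e))\cdot D\zeta\Bigr|\le c\int(|\hat H|+\e\hv)\zeta .
\end{equation}
Where $|D\f|\le\frac12$ we have $-\hat H=\hat a^{ij}\f_{ij}+O(\e)$ with
$\hat a^{ij}=a^{ij}(D\f)+O(\e)$. A constant $\delta\le\frac14$ will be fixed in the
proof of Lemma~\ref{L1}.

\begin{dfn}
A continuous function on $\bar B_1$ is a \emph{subsolution} if
$a^{ij}(D\zeta)\zeta_{ij}\ge0$ at every interior point where it is touched from
above by a $C^2$-function $\zeta$ with $|D\zeta|,|D^2\zeta|<\delta$. Its negative is
then a \emph{supersolution}. The \emph{defect} $\df\f$ is the infimum of all $d$ such
that a subsolution and a supersolution lie within distance $d$ of $\f$ in the
maximum norm.
\end{dfn}

We always have $\df\f\le2$. Hence a bound of the form $\df\f\le c\lambda$ has to be
proved only for small $\lambda$.

\begin{lem}\label{L1}
Let $F=|\hat H|\,1_{\{|D\f|\le1/2\}}$. There is $\e_0>0$ such that
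$\norm F_{n,1}\le\e_0$ implies $\df\f\le c(\e+\norm F_q)$.
\end{lem}

\begin{proof}
Let $w_\varrho$ be the Newtonian potential of $\varrho1_{B_1}$. By the
Calder\'on--Zygmund inequality and interpolation, the map
$\varrho\mapsto\vt(|Dw_\varrho|+|D^2w_\varrho|)$ has Lipschitz constant at most
$\frac12$ in $L^{n,1}(B_1)$ and in $L^q(B_1)$ for some $\vt=\vt(n)>0$. Thus, for a
given constant $c'$, there is $w\in C^1\cap W^{2,n}$ with
\[
\Delta w=F+c'\e+\vt(|Dw|+|D^2w|),
\]
\[
|w|\le c(c'\e+\norm F_q),\qquad|Dw|\le c(c'\e+\norm F_{n,1}),
\]
where we used $q>\frac n2$. We may assume $\e\le\delta$ and $|Dw|\le\delta$. Suppose
that a test function $\zeta$ touches $\f+w$ from above at $y_0$. Near $y_0$ we then
have $|D\f|<2\delta$ and $|D\f-D\zeta|\le|Dw|+o(1)$, and therefore
\begin{align*}
\hat a^{ij}(\f+w-\zeta)_{ij}\ge{}&\Delta w-F-c\e-c\delta(|D^2w|+|Dw|)\\
&-a^{ij}(D\zeta)\zeta_{ij}-o(1).
\end{align*}
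Choose $c'\ge c$ and $\delta\le\vt/c$. The maximum principle then excludes
$a^{ij}(D\zeta)\zeta_{ij}(y_0)<0$. So $\f+w$ is a subsolution, and in the same way
$\f-w$ is a supersolution.
\end{proof}

The next lemma is needed only for \eqref{adm2}.

\begin{lem}\label{L2}
If $n\ge3$ and $|\hat H|\le F\hv^{2/5}+\e\hv$ with $\norm F_q\le\e$, then $\df\f\le c\e$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of Lipschitz functions $\chi\le\f$ which equal $\f$ on
$\partial B_1$ and satisfy, in the open set $\{\chi<\f\}$, both $|D\chi|\le\frac14$ and
$\dv\cA(D\chi)\le0$ weakly. The class contains $\f$, its members are $2$-Lipschitz,
and it is closed under minima, since weak supersolutions are. Hence
$\underline\f=\inf\mathcal C$ is a uniform limit of members.

We claim that $\underline\f$ is a subsolution. Otherwise there are a ball $B'$ and a
function $\zeta$ with $|D\zeta|<\frac14$ and $\dv\cA(D\zeta)<0$ in $B'$, such that
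$\zeta=\underline\f$ at the centre and $\zeta\ge\underline\f+3\lambda$ on $\partial B'$, where
$\lambda>0$. Take $\chi\in\mathcal C$ with $\chi\le\underline\f+\lambda$, and replace it in $B'$
by $\min(\chi,\zeta-\lambda)$. The result belongs to $\mathcal C$ and lies below
$\underline\f$ at the centre, which is impossible.

It remains to show that $Z=\max(\f-\chi)\le c\e$ for $\chi\in\mathcal C$; note that
$Z\le4$. For $l>0$ let $\zeta=(\f-\chi-l)_+$ and $A_l=\{\zeta>0\}$. By \eqref{var},
\[
\int_{A_l}\bigl[\hv(D\f+O(\e))-\cA(D\chi)\bigr]\cdot D\zeta\le c\int_{A_l}(F\hv^{2/5}+\e\hv)Z .
\]
Where $|D\f|\le\frac34$, the function $\hv$ is bounded and the left integrand is at
least $\frac12|D\zeta|^2-c\e^2$. Elsewhere the left integrand is at least $\hv/8$,
and the right one, including the factor $c$, is at most $\hv/16+c(FZ)^{5/3}$. Hence
\[
\int|D\zeta|^2\le c\int_{A_l}\bigl(\e^2+(F+\e)Z+(FZ)^{5/3}\bigr)\le c(\e^2+\e Z)|A_l|^{1-\frac{20}{11n}}.
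\]
By Sobolev's inequality the left-hand side dominates
$c^{-1}(l'-l)^2|A_{l'}|^{1-2/n}$ for $l'>l$. Since $\frac{20}{11}<2$, Stampacchia's
iteration gives $Z^2\le c(\e^2+\e Z)$, that is, $Z\le c\e$. The supersolution is
obtained from $-\f$.
\end{proof}

\begin{lem}\label{L3}
Let $\f,\f_1,\f_2$ be graphs as above, $0<\lambda\le\delta/10$, and $\e'\ge0$.
\begin{itemize}
\item[(a)] If $\f\le-\lambda(y^1)^2+\e'$, then $\lambda\le c(\e'+\df\f)$.
\item[(b)] Let $S\in C^2(\bar B_2)$ satisfy $S(0)=0$ and $|DS|,|D^2S|\le\delta/10$, and
let $D^2S$ have an eigenvalue $\le-\lambda$ at every point. If
$\f_1(y)-\f_2(y')\le S(y-y')+\e'$ for all $y,y'$, then
$\lambda\le c(\e'+\df\f_1+\df\f_2)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\vt=1/4n$. If $\e'+2\df\f<\vt\lambda$, a vertical translate of
$\zeta=-\lambda(y^1)^2+\vt\lambda|y|^2$ touches a subsolution from above at an interior
point. But $a^{ij}(D\zeta)\zeta_{ij}<0$.

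(b) Let $\vt>0$ be small, and suppose $\e'+2\df\f_1+2\df\f_2<\vt\lambda$. For a suitable
subsolution $\chi_1$ and supersolution $\chi_2$, the function
\[
\chi_1(y)-\chi_2(y')-S(y-y')-\vt\lambda(|y|^2+|y'|^2)
\]
has an interior maximum $(y,y')$. Let $\xi$ and $C$ be the gradient and the Hessian of
$S$ at $y-y'$, and put $C'=C+5C^2/\delta$. The theorem on sums
\cite[Theorem 3.2]{CIL}, with parameter $5/(2\delta)$, yields matrices $X_1,X_2$ with
\[
-\tfrac35\delta I\le\begin{pmatrix}X_1&0\\0&-X_2\end{pmatrix}\le\begin{pmatrix}C'&-C'\\-C'&C'\end{pmatrix},
\]
such that $(\xi+2\vt\lambda y,X_1+2\vt\lambda I)$ is a limit of superjets of $\chi_1$ and
$(\xi-2\vt\lambda y',X_2-2\vt\lambda I)$ is a limit of subjets of $\chi_2$. These jets are
smaller than $\delta$, so $a^{ij}(\xi)(X_1-X_2)_{ij}\ge-c\vt\lambda$. On the other hand,
$X_1\le X_2$, and $C'$ has an eigenvalue $\le-\lambda/2$. Testing with
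$(\mathbf e,-\mathbf e)$, where $\mathbf e$ is a corresponding eigenvector, and using
$(a^{ij})\ge I$, we get $a^{ij}(\xi)(X_1-X_2)_{ij}\le-2\lambda$. This is a contradiction
if $c\vt<2$.
\end{proof}

\section{Extremal pairs}\label{S4}

In this section and the next, $M=\graph u$ is space-like, $u\in C^1\cap W^{2,n}$ and
$|u|\le T$. Constants may depend on $T$ and on bounds for $\sigma^{-1}$ and finitely
many derivatives of $\sigma$ in $\{|t|\le T+1\}$, but not on $M$.

Let $\dist$ be the distance of $dt^2+\sigma$. For $\dist(X,Y)\le r_0$, with $r_0$ small,
set
\[
V=-\exp_X^{-1}Y,\qquad\Gamma(X,Y)=\bar g(V,V),\qquad s(X,Y)=t(X)-t(Y).
\]
Then $\nabla_X\Gamma=2V$, $dt(V)=s+O(\dist^2)$ and
\begin{equation}\label{dist}
\Gamma+2s^2\ge\tfrac12\dist^2 .
\end{equation}

\begin{lem}\label{L4}
Let $(e_\alpha)$ be an orthonormal frame at $X\in M$, with $e_0$ future directed and
$W=dt(e_0)$. There is $\ell_0>0$ such that, for $0<\rho\le\ell_0/W$, the map
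$\Xi(z)=\exp_X(\rho z^\alpha e_\alpha)$ embeds $\{|z|\le30\}$, and each of
\begin{gather*}
\rho^{-2}\Xi^*\bar g-\eta,\qquad\rho^{-2}\Gamma(\Xi z,\Xi z')-\eta(z-z',z-z'),\\
t(\Xi z)-t(X)-\rho z^\alpha dt(e_\alpha)
\end{gather*}
is $O(\rho^2W^2)$ in $C^2$.
\end{lem}

\begin{proof}
Write $e_\alpha=\Lambda E_\alpha$, where $(E_\alpha)$ is orthonormal and $E_0=\partial_t$. The
singular values of $\Lambda$ are $\lambda,1,\dots,1,\lambda^{-1}$ with $1\le\lambda\le2W$. So not
only $\Lambda$, but also its action $\Lambda_2$ on bivectors, has norm at most $2W$.

In the radially parallel frame generated by $(E_\alpha)$, the curvature tensor at
$\exp_X(z^\alpha E_\alpha)$ is a bilinear form $\mathcal R(z)$ on bivectors, with bounded
derivatives. The corresponding form for $\hat g=\rho^{-2}\Xi^*\bar g$ is
$\rho^2\mathcal R(\rho\Lambda z)(\Lambda_2\cdot,\Lambda_2\cdot)$, which is $O(\rho^2W^2)$ in
$C^5(\{|z|\le100\})$. Now $\hat g_z(\xi,\xi)=\eta(J(1),J(1))$, where $J$ is the Jacobi
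field along $r\mapsto rz$ with $J(0)=0$, $J'(0)=\xi$, written in the parallel frame.
The Jacobi equation thus gives $\hat g-\eta=O(\rho^2W^2)$ in $C^5$. The exponential map
of $\hat g$ then differs from $(z,\xi)\mapsto z+\xi$ by $O(\rho^2W^2)$ in $C^3$, and
inverting it proves the second estimate. The third is Taylor's formula.
\end{proof}

Let $s_0\le\min(r_0/8,\ell_0/4)$ be a small constant, fixed in the next proof. Since
$M$ is achronal, $\Gamma\ge0$ on the compact set
\[
\cP=\{(X,Y)\in M\times M:\dist(X,Y)\le r_0,\ 0\le s\le s_0\}.
\]
On $\cP$ we define the non-negative functions
\[
\cD=\sqrt{\Gamma+s^2}-s,\qquad h=s\Bigl(1-\frac s{s_0}\Bigr)E,\qquad\text{where } E=e^{(t(X)+T)/s_0}.
\]
Let $k$ be an integer with $1\le k\le\log\max\tv$. For pairs that shrink in the
direction of $Du$ to a point where $\tv$ is maximal, $\cD/s$ tends to
$|Du|^{-1}-1<\tv^{-2}\le e^{-2k}$. Hence $\cD-e^{-2k}h$ has a negative minimum on
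$\cP$. Let $h_k$ be the value of $h$ at a chosen minimizer. Adding the minimality
relations for $k-1$ and $k$, we obtain
\begin{equation}\label{hk}
0<h_k\le h_{k-1}\le c,\qquad\sum_kL_k\le c,\quad\text{where }L_k=h_{k-1}-h_k .
\end{equation}
From now on $k_0\le k\le\log\max\tv$, where $k_0\ge2$ is a large constant.

\begin{lem}\label{L5}
Let $G\in C^2([0,\infty))$ be convex, with $G(0)=0$ and $2\le G'\le6$. Let $(X,Y)$
minimize $\cF=\cD-e^{-2k}G(h)$ on $\cP$, and put $\mu=e^{-2k}G'(h)E\approx e^{-2k}$. At
this pair,
\[
h_k\le h\le h_{k-1},\qquad\dist\le4s,\qquad0<s\le0.53\,s_0,\qquad\tfrac14\le\sqrt\mu\,\tv(X)\le4 .
\]
If $(e_\alpha)$ is an orthonormal frame at $X$ with $e_0=-\nu$, the components of $V$
have Euclidean norm at most $20s\sqrt\mu$, and $\nabla_X\cF=\kappa\sqrt\mu\,e_0$ with
$\frac12\le\kappa\le2$.
\end{lem}

\begin{proof}
Adding the minimality relations for $\cF$ and $\cD-e^{-2k}h$ gives
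$G(h)-h\ge G(h_k)-h_k$, so $h\ge h_k$. Since $G'<e^2$, we get $h\le h_{k-1}$ in the
same way. Choose $k_0$ so that $\mu\le1/100$. The minimum is negative, so $0<s<s_0$
and $\cD\le\mu s$. By \eqref{dist}, $\dist\le4s$, and the pair is interior in $\cP$.

Put $R=s+\cD$ and $\varsigma=s/s_0$. Differentiation gives
\[
R\,\nabla_X\cF=V-b\nabla t,\qquad b=R(1+\gamma)-s,\qquad\gamma=\mu(1-\varsigma-\varsigma^2),
\]
where $|b|\le3\mu s$. This vector is normal to $M$, say $V-b\nabla t=\alpha e_0$. Taking
its square and using $\Gamma=R^2-s^2$, we find
\begin{equation}\label{alpha}
\alpha^2=2b\,dt(V)+b^2-\Gamma=R^2\bigl(2\gamma+\gamma^2+O(\mu s)\bigr).
\end{equation}
The constant in the $O$-term does not depend on $s_0$. We fix $s_0$ so that this
term is at most $\mu/10$ in modulus and $|dt(V)-s|\le s/4$.

The same computation applies to $-R\,\nabla_Y\cF$, with $\exp_Y^{-1}X$ in place of $V$ and
$\mu(1-2\varsigma)$ in place of $\gamma$. The right-hand side of \eqref{alpha} must again be
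non-negative, so $2(2\varsigma-1)\le0.11$ and $\varsigma\le0.53$. Consequently,
$0.18\mu\le\gamma\le\mu$ and $\mu/4\le\alpha^2/R^2\le3\mu$. Finally,
$\alpha\tv(X)=dt(V)+b\in[s/2,2s]$, and the components of $\nabla t$ have norm at most
$\sqrt2\,\tv(X)$. The remaining assertions follow.
\end{proof}

\section{$C^1$-estimates}\label{S5}

Fix $c_1$ so that $2/c_1\le e^{-k}\tv(X)\le c_1/2$ in Lemma~\ref{L5}.

\begin{dfn}
For $\ell>0$ small, depending only on $n$, a \emph{$(k,\ell)$-chart} is an embedding
$\Xi:\mathcal Z\to\{|t|\le T+1\}$ with $\Xi(0)\in M$ and $\partial_0$ future directed, such
that $\hat g=(\ell e^{-k})^{-2}\Xi^*\bar g$ satisfies $\norm{\hat g-\eta}_{C^1}\le\ell$ and the
hypersurfaces $\{z^0=\mathrm{const}\}$ have tilt between $e^k/c_1$ and $c_1e^k$.
\end{dfn}

In such a chart the points $(\pm3,y)$ lie in the time-like future and past of the
origin. Each vertical segment therefore meets $M$ exactly once, and $M$ is the graph
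of a function $\f$ as in Section~\ref{S3}.

The next proposition says that the defect cannot be small on all scales associated
with the level $k$.

\begin{prop}\label{P}
There is $\e_1>0$ with the following property. Let $d(\ell)\ge\ell$ be a function on
$(0,\infty)$ such that $d(\ell)/\ell$ is non-increasing, $\ell\,d(\ell)$ is non-decreasing,
and $\df\f\le d(\ell)$ in every $(k,\ell)$-chart. Then
\begin{gather}
d(\ell)\ge\e_1\qquad\text{whenever }L_k<\ell\le\e_1h_k,\label{A}\\
\int_{h_k/2}^{2h_{k-1}}d(\ell)\,\frac{d\ell}\ell\ge\e_1 .\label{B}
\end{gather}
\end{prop}

\begin{proof}
The constants below are independent of $\e_1$. In each case we choose a function $G$,
take the pair $(X,Y)$ of Lemma~\ref{L5}, and denote by $s_*\approx h_*$ the values of $s$
and $h$ at this pair.

Let $\Xi$ be the map of Lemma~\ref{L4} with $e_0=-\nu$ and $\rho=s_*\sqrt\mu$, so that
$\rho W\le4s_*$. Then $Y=\Xi(z_*)$ with $|z_*|\le20$. After a rotation of
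$e_1,\dots,e_n$,
\[
\tau(z):=\sqrt\mu\,z^\alpha dt(e_\alpha)=\sqrt\mu\,W(z^0+\theta y^1),\qquad\tfrac12\le\theta\le1 .
\]
Regard $\hat\Gamma=\Gamma/\rho^2$, $\hat s=s/s_*$ and $\hat\cF=\cF/(\mu s_*)$ as functions of
$(z,z')$. Lemma~\ref{L4} gives, in $C^2$,
\begin{equation}\label{close}
\hat\Gamma=\eta(z-z',z-z')+O(s_*^2),\qquad\hat s=\tau(z-z')+O(s_*).
\end{equation}
Hence $h/s_*$ and
\begin{equation}\label{Dhat}
\frac{\cD}{\mu s_*}=\frac{\hat\Gamma}{\sqrt{\mu\hat\Gamma+\hat s^2}+\hat s}
\end{equation}
are bounded in $C^2$ in a neighbourhood of $(0,z_*)$ of fixed size. We take it so
small that all its pairs of points of $M$ belong to $\cP$. By Lemma~\ref{L5},
$d_z\hat\cF(0,z_*)=-\kappa\,dz^0$. By Lemma~\ref{L4}, $z\mapsto\Xi(rz)$ is a
$(k,\ell')$-chart with $\ell'\approx rs_*$ if $r$ is small. The same holds for
$z\mapsto\Xi(z_*+rz)$ if, in addition, $s_*$ is small in terms of $r$.

\smallskip
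\emph{Proof of \eqref{A}.} Suppose $d(\ell)<\e_1$. Choose $G$ with $G''=1/\ell$ on
$[h_k-\ell,h_k+2\ell]$; this is compatible with $2\le G'\le6$. Let $r=\vt\ell/s_*$, so that
$r\le c\e_1$. For $z\in\mathcal Z$,
\[
h(\Xi(rz),Y)-h_*=\vt\ell\,(\lambda'\tau(z)+O(r)),\qquad\lambda'\approx1 .
\]
Fix $\vt$ so that this is at most $\ell$ in modulus. Since $h_k\le h_*\le h_k+\ell$, we then
have $G(h)=G(h_*)+G'(h_*)(h-h_*)+(h-h_*)^2/2\ell$. If $\Xi(rz)\in M$, minimality yields
\[
0\le r^{-1}\bigl(\hat\cF(rz,z_*)-\hat\cF(0,z_*)\bigr)\le-\kappa z^0-c^{-1}\tau(z)^2+cr .
\]
Thus, in the chart $z\mapsto\Xi(rz)$, we have $\f+c^{-1}(\f+\theta y^1)^2\le cr$. This
implies $|\f|\le2cr-\f$. Together with $(y^1)^2\le8(\f+\theta y^1)^2+16|\f|$ it gives
$\f\le-\lambda(y^1)^2+cr$ for a fixed $\lambda>0$. By Lemma~\ref{L3}(a),
$\lambda\le c(r+d(\ell))\le c\e_1$, which is false for small $\e_1$.

\smallskip
\emph{Proof of \eqref{B}.} Suppose that the integral is less than $\e_1$. Then
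$h_{k-1}\le\e_1$, and $d\le c\e_1$ on $I=[h_k/2,2h_{k-1}]$. Choose $G$ with
$G''(h)=\e_1^{-1/2}d(h)/h$ on $I$, which is again compatible with $2\le G'\le6$. On
$[\frac12,2]$ the function $\tilde G(r)=e^{-2k}G(h_*r)/(\mu s_*)$ satisfies
\[
0\le\tilde G'\le c,\qquad\tilde G''\approx\lambda_*:=\e_1^{-1/2}d(h_*)\le c\e_1^{1/2}.
\]
We compare $\hat\cF$ with its flat model
\[
\cF_0(\zeta)=\frac{\sqrt{Q(\zeta)}-\tau(\zeta)}\mu-\tilde G(\tau(\zeta)),\qquad Q(\zeta)=\mu\eta(\zeta,\zeta)+\tau(\zeta)^2 .
\]
The first term equals $\eta(\zeta,\zeta)/(\sqrt Q+\tau)$, so $\cF_0$ is bounded in $C^2$ near
$\zeta_*=-z_*$, uniformly in $\mu$. From \eqref{close}, \eqref{Dhat} and
$h/h_*=\hat s+O(s_*)$ we deduce
\begin{equation}\label{model}
\hat\cF(z,z')=\cF_0(z-z')+O(s_*)\qquad\text{in }C^1 .
\end{equation}
In particular, $d\cF_0(\zeta_*)=-\kappa\,dz^0+O(s_*)$. Hence the level set of $\cF_0$ through
$\zeta_*$ is, over a ball of fixed size, a graph $\zeta_*+(S_0(y),y)$ with $S_0(0)=0$,
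$|DS_0(0)|\le cs_*$ and $|D^2S_0|\le c$.

We claim that $D^2S_0$ has an eigenvalue $\le-\lambda_*/c$ everywhere. Let $\mathbf n$ be
the vector of components of $\sqrt\mu\,\partial_t$ in the frame $(e_\alpha)$. It is bounded,
it lies in the kernel of the quadratic form $Q$, and $\tau(\mathbf n)=\mu$. So $\sqrt Q$ is
linear near $\zeta$ on the plane spanned by $\zeta$ and $\mathbf n$, and
$d\cF_0(\mathbf n)=-(1+\mu\tilde G')$. At a point $\zeta$ of the level set, the bounded vector
\[
\xi=\zeta+\frac{d\cF_0(\zeta)}{1+\mu\tilde G'}\,\mathbf n,\qquad\text{where }d\cF_0(\zeta)=\frac{\sqrt Q-\tau}\mu-\tilde G'\tau,
\]
is therefore tangential, and $\tau(\xi)=\sqrt Q/(1+\mu\tilde G')\ge1/c$. Thus
$D^2\cF_0(\xi,\xi)=-\tilde G''\tau(\xi)^2\le-\lambda_*/c$. Since $-\partial_0\cF_0\approx1$, the claim
follows.

Now fix $r$ so small that $S(y)=S_0(ry)/r$ satisfies the bounds of Lemma~\ref{L3}(b)
for small $\e_1$. Let $\f_1,\f_2$ represent $M$ in the charts $\Xi(rz)$ and $\Xi(z_*+rz)$.
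Minimality and \eqref{model} imply $\f_1(y)-\f_2(y')\le S(y-y')+cs_*$. We conclude that
\[
\e_1^{-1/2}d(h_*)=\lambda_*\le c(s_*+d(h_*))\le c\,d(h_*),
\]
which is false for small $\e_1$.
\end{proof}

Summation over the levels now gives the gradient estimate.

\begin{thm}\label{T3}
Let $|H|\le c_0\tv+g\,\Phi(\tv)$ a.e.\ on $M$, with $g\in\cL^p$ and $p$-admissible $\Phi$.
Then $\tv$ is bounded in terms of $T$, the metric, $c_0$, $p$, $\Phi$ and $\norm g_{\cL^p}$.
\end{thm}

\begin{proof}
Consider a $(k,\ell)$-chart and put $m=\ell^ne^{-(n-1)k}$. We have $\hat H=\ell e^{-k}H$. The
triangle inequality for hyperbolic angles gives the first of the relations
\begin{equation}\label{jac}
(c\hv)^{-1}\le e^{-k}\tv\le c\hv,\qquad J\approx m\,e^{-k}\tv/\hv\le cm .
\end{equation}
In the second, $J$ is the Jacobian of the injective map $\bar B_1\to\so$ given by the
graph; it follows by expressing the area element of $M$ in both coordinate systems.
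The set $\{|D\f|\le\frac12\}$ is thus mapped, with $J\approx m$, into
$E_k=\{c_2^{-1}\le e^{-k}\tv\le c_2\}$ for some constant $c_2$. The $E_k$ have bounded
overlap. With
\[
g_k=g1_{E_k},\qquad\omega_k=e^{-\beta k}\Phi(c_2e^k),
\]
the function $F$ of Lemma~\ref{L1} satisfies
\begin{equation}\label{F}
F\le c\ell+\omega_k\,\ell^{1-n/p}m^{1/p}g_k .
\end{equation}
Condition \eqref{adm1} implies $\sum\omega_k^{-1/\beta}=\infty$, and \eqref{adm2} implies
$\sum\omega_k^{-1}=\infty$. It therefore suffices to bound the respective sum over
$k_0\le k\le\log\max\tv$, and we may omit a bounded number of indices. By \eqref{hk}, we
may in particular assume that $L_k$ is smaller than any given constant.

\smallskip
\emph{The case $p>n$.} By \eqref{F} and Lemma~\ref{L1}, Proposition~\ref{P} applies with
\[
d(\ell)=c\bigl(\ell+\omega_k\norm{g_k}_p\,\ell^{1-n/p}\bigr).
\]
If $L_k<\e_1h_k$, we let $\ell\downarrow L_k$ in \eqref{A}. Otherwise $h_{k-1}\le cL_k$, and we use
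\eqref{B}. In both cases $d(L_k)\ge1/c$, whence
$\omega_k^{-1}\le c\norm{g_k}_pL_k^{1-n/p}$. Since $\frac1p+(1-\frac np)=\beta$, H\"older's
inequality yields
\[
\sum\omega_k^{-1/\beta}\le c\norm g_p^{1/\beta}\Bigl(\sum L_k\Bigr)^{(1-n/p)/\beta}\le c\norm g_p^{1/\beta}.
\]

\emph{The case $p=n$.} Suppose for the moment that Proposition~\ref{P} applies with
\begin{equation}\label{dn}
d(\ell)=c\bigl(\ell+\omega_k\cM_{\tilde g}(\ell^ne^{-(n-1)k})\bigr)
\end{equation}
for some function $\tilde g$; the required monotonicity properties hold. Let $h_\circ>0$ be a
small constant. If $h_{k-1}\le h_\circ$, we use \eqref{B}. If $h_{k-1}>h_\circ$, we may assume
$L_k<\ell_1:=\e_1h_\circ/2$ and use \eqref{A} with $\ell=\ell_1$. The term $c\ell$ can be absorbed
in both cases, and we obtain
\begin{equation}\label{Ik}
\omega_k^{-1}\le c\int_{I_k}\cM_{\tilde g}(m)\frac{dm}m,
\end{equation}
where $e^{(n-1)k}I_k$ is $[(h_k/2)^n,(2h_{k-1})^n]$ or $[\ell_1^n,2\ell_1^n]$, respectively. The
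$I_k$ have bounded overlap, because $h_{j-1}\le h_k$ for $j>k$.

Assume \eqref{adm1}. If $\omega_k\norm{g_k}_{n,1}$ is small, then \eqref{F} and Lemma~\ref{L1}
justify \eqref{dn} with $\tilde g=g_k$. Hence, by \eqref{Ik} and \eqref{lor},
$\omega_k^{-1}\le c\norm{g_k}_{n,1}$, whether that product is small or not. Using \eqref{lor}
again, we get $\sum\omega_k^{-n}\le c\norm g_{n,1}^n$.

Assume \eqref{adm2}, and let now $F=\omega_km^{1/n}(J/m)^{1/q}g$. Since $J\le cm$, we have
$\norm F_q\le c\,\omega_k\cM_g(m)$. Moreover, $\frac1q-\frac1n=\frac1{11n}$, and
$\omega(r')\le c(r'/r)^{1/(11n)}\omega(r)$ for $r'\ge r$. So \eqref{jac} implies
\[
|\hat H|\le c\ell\hv+cF\hv^{\frac1q}\Bigl(\frac{e^k}{\tv}\Bigr)^{\frac1{11n}}\frac{\omega(\tv)}{\omega(e^k)}
\le c\ell\hv+cF\hv^{\frac{13}{11n}} .
\]
As $\frac{13}{11n}<\frac25$ for $n\ge3$, Lemma~\ref{L2} justifies \eqref{dn} with $\tilde g=g$.
Summing \eqref{Ik} gives $\sum\omega_k^{-1}\le c\norm g_{n,1}$.
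\end{proof}

\section{Existence of a solution}\label{S6}

Once $\tv$ is bounded, the equation is uniformly elliptic, and the following lemma is
known, cf.\ \cite{DM}. We recall the argument.

\begin{lem}\label{L6}
Let $u\in C^1\cap W^{2,n}$ satisfy $|u|\le T$, $\tv\le C$ and $|H[u]|\le g\in L^{n,1}$. Then
$Du$ has a modulus of continuity depending only on $T$, $C$, $g$ and the metric.
Moreover, $\norm{D^2u}\le c(1+\norm g)$ in $L^r$, $1<r<\infty$, and in $L^{n,1}$.
\end{lem}

\begin{proof}
Locally, $u$ solves an equation $\dv\tilde\cA(x,Du)=O(1+g)$, where $\tilde\cA$ is Lipschitz in
$x$ and, after a modification outside the range of $Du$, uniformly elliptic. Compare
$u$ in a ball $B_r$ with the solution of the homogeneous equation with frozen
coefficients and the same boundary values. The energy estimate and the theorem of
De Giorgi and Nash show that the mean square oscillation $\mathcal E(r)$ of $Du$ satisfies
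\[
\mathcal E(\theta r)\le\tfrac12\mathcal E(r)+c(r+\cM_g(r^n))
\]
for a fixed $\theta<1$. By \eqref{lor}, the last term is summable along $r=\theta^j$. This
gives the modulus of continuity. The rest is linear $L^r$-theory
\cite[Chapter 9]{GT} and interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We parametrize normals by the covector $\xi=\tv Du$, which is unconstrained, and write
$\xi_i(x)$ for the normal of $M_i$. Let
\[
T=1+\max(|u_1|,|u_2|),\qquad\Theta=1+|D^2u_1|+|D^2u_2|,
\]
the maximum being taken over $\so$. Following a device from the theory of lower and
upper solutions \cite{DH}, we extend $f$ to $u_2(x)<t\le T$ by
\[
f(t,x,\xi)=f(u_2(x),x,\xi')-K\Theta(x)(t-u_2(x)).
\]
Here $K$ is a large constant, and $\xi'$ is the point nearest to $\xi_2(x)$ in the closed
ball of radius $K(t-u_2(x))$ about $\xi$. We proceed symmetrically for $-T\le t<u_1(x)$.
The extension is continuous in $(t,\xi)$. It satisfies \eqref{growth} with a larger $c_0$,
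with $g+c\Theta$ in place of $g$, and with $\Phi(c\,\cdot)$, which is again $p$-admissible.

\smallskip
\emph{Step 1: bounded right-hand sides.} Let $H_\tau=-A_\tau^{ij}D_{ij}+b_\tau$ be the mean
curvature operator of $-dt^2+\sigma(\tau t,x)$, $0\le\tau\le1$. Note that $b_0=0$. Choose $K_0$
with $|b_\tau(x,\pm T,0)|\le K_0-1$. Since $\xi'=\xi_2$ for $(t,\xi)$ near $(T,0)$ and
$f(u_2,x,\xi_2)\le H[u_2]\le c\Theta$, we have $f\le-K_0$ near $(T,0)$ if $K$ is large. Likewise,
$f\ge K_0$ near $(-T,0)$. For $j\ge K_0$ let $f_j$ be the truncation of $f$ at $\pm j$, and
consider
\begin{equation}\label{hom}
H_\tau[u]=\tau f_j-(1-\tau)K_0u,\qquad|u|\le T .
\end{equation}
By the maximum principle, solutions satisfy $|u|<T$. By Theorem~\ref{T3} and
Lemma~\ref{L6}, they also satisfy $\tv<C_1$ and $\norm u_{C^{1,1/2}}<C_2$, uniformly in $\tau$.

These three strict inequalities define a bounded, relatively open set
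$\mathcal O\subset[0,1]\times C^{1,1/2}(\so)$. For $(\tau,w)\in\bar{\mathcal O}$ let $u=\mathcal T(\tau,w)$ solve
\[
-A^{ij}_\tau(x,w,Dw)D_{ij}u+K_0u=\tau(f_j+K_0w)-b_\tau(x,w,Dw),
\]
where $f_j$ is evaluated along $w$. By $L^r$-theory, $\mathcal T$ is continuous and compact.
Its fixed points solve \eqref{hom}, so none lies on $\partial\mathcal O$, and $\mathcal T(0,\cdot)=0$.
The Leray--Schauder degree yields a solution $w_j$ of $H=f_j$ with $|w_j|<T$.

\smallskip
\emph{Step 2: the limit.} As $|f_j|\le|f|$, Theorem~\ref{T3} bounds the tilt of $w_j$
independently of $j$. Hence $|H[w_j]|\le c(g+\Theta)$. By Lemma~\ref{L6}, a subsequence
converges in $C^1$, and weakly in $W^{2,n}$, to a space-like solution $u$ of $H=f$ with
the asserted regularity.

\smallskip
\emph{Step 3: $u_1\le u\le u_2$.} Choose $\lambda>0$ so that the $\sigma(t,\cdot)$-norm of a covector
changes by at most the factor $e^{\lambda|t-t'|}$ between times $t,t'\in[-T-1,T+1]$. Suppose
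that $e^{\lambda u}-e^{\lambda u_2}$ has a positive maximum $\gamma$ at $x_0$. Then
$U=\lambda^{-1}\log(e^{\lambda u_2}+\gamma)$ touches $u$ from above at $x_0$. With $r=U-u_2$ we have
\[
DU=e^{-\lambda r}Du_2,\qquad|D^2U-D^2u_2|\le c\Theta r .
\]
The jets $(u_2+r',e^{-\lambda r'}Du_2)$, $0\le r'\le r$, are uniformly space-like. Hence, near
$x_0$, the normal $\xi_U$ of $\graph U$ and its mean curvature satisfy
\[
|\xi_U-\xi_2|\le cr,\qquad|H[U]-H[u_2]|\le c\Theta r,
\]
where $c$ is independent of $K$. We take $K\ge c+2$. Then $\xi'=\xi_2$ along $u$ near $x_0$,
and
\[
H[u]\le H[u_2]-K\Theta(u-u_2)\le H[U]-r(x_0)\Theta .
\]
Since $u$ and $U$ agree to first order at $x_0$, it follows that
\[
A^{ij}(x,u,Du)D_{ij}(u-U)\ge(r(x_0)-o(1))\Theta>0
\]
near $x_0$. This contradicts the maximum principle. The inequality $u\ge u_1$ is proved
in the same way.
\end{proof}

\section{Non-existence}\label{S7}

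Let $\so$ be a flat torus and $N$ the metric product. We first reduce
Theorem~\ref{T2} to the construction of a single graph that becomes null.

\begin{lem}\label{L7}
Let $u_*\in C^1(\so)$ satisfy $|Du_*|\le1$. Assume that $Z=\{|Du_*|=1\}$ is non-empty and
has measure zero, and that $u_*\in W^{2,1}_{\mathrm{loc}}(\so\setminus Z)$. Let $\tv_*$ be the tilt of
$u_*$, and put $g_*=H[u_*]/\Phi(\tv_*)$ and
\[
f=g_*\Phi(\tv)-\Phi(1)(1+|g_*|)(t-u_*).
\]
Then the slices $t=\pm(1+\max|u_*|)$ are barriers, $|f|\le c(1+|g_*|)\Phi(\tv)$ between them,
and $H=f$ has no space-like solution in $C^1\cap W^{2,n}$.
\end{lem}

\begin{proof}
The first two assertions are clear. Let $u$ be a solution. At a positive maximum of
$u-u_*$ the gradients agree, so this point is not in $Z$. In a neighbourhood,
\begin{align*}
\dv(\cA(Du)-\cA(Du_*))&=\Phi(1)(1+|g_*|)(u-u_*)-g_*(\Phi(\tv)-\Phi(\tv_*))\\
&\ge\mathrm{const}>0,
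\end{align*}
which contradicts the strong maximum principle for weak subsolutions
\cite[Theorem 8.19]{GT}. A negative minimum is excluded likewise. Hence $u=u_*$, which
is not space-like.
\end{proof}

Graphs with light segments and integrable mean curvature were constructed in
\cite{BIMM,DFM}. The function below has a different shape: it becomes null through a
nested sequence of spindles, one for each dyadic value of the tilt.

\begin{proof}[Proof of Theorem~\ref{T2}]
Use coordinates $(x,y)\in\R\times\R^{n-1}$. Let $\chi$ be smooth and non-increasing, equal to
$1$ exactly on $(-\infty,-1]$, and zero on $[-\frac12,\infty)$. Let $l_k>0$, $k\ge0$, be summable,
with $l_{k+1}\ge2^{-\gamma}l_k$ for some $0<\gamma\le\frac12$. For a small $\e\ge0$ put
\[
R_k=\sum_{j\ge k}l_j,\qquad d_k=(l_k^2+\e^24^k|y|^2)^{1/2},
\]
\[
\chi_k=\chi\Bigl(\frac{x-R_k}{d_k}\Bigr)\chi\Bigl(\frac{-x-R_k}{d_k}\Bigr),\qquad
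U_k=\int_0^x\chi_k\,dx,\qquad U=\tfrac34\sum_{k\ge0}4^{-k}U_k .
\]
We have $\{\chi_k=1\}=\{|x|\le R_k-d_k\}$, and this set contains $\{\chi_{k+1}>0\}$, because
$d_k\le l_k+d_{k+1}/2$. Derivatives of $\chi_k$ of order $i\ge1$ with respect to $x$ and $d_k$
are $O(d_k^{-i})$, and they are supported in two $x$-intervals of length at most $d_k$.
Moreover, $U_k=0$ where $d_k\ge2R_k$. With $\theta_k=d_k^{-1}1_{\{d_k\le2R_k\}}$ we obtain
\begin{gather*}
|D_yU_k|\le c\e2^k,\qquad|D_y^2U_k|\le c\e4^k\theta_k,\\
|\partial_x\chi_k|\le c\theta_k,\qquad|D_y\chi_k|\le c\e2^k\theta_k .
\end{gather*}
Thus $U\in C^1$. If $\e>0$, then $\int\theta_k\,dy\le c\,l_k^{-1}2^{-k(n-1)}$ is summable, and
$U\in W^{2,1}_{\mathrm{loc}}$. If $\e=0$, then $U$ is smooth for $x\ne0$.

Let $P_j$ be the set on which $j$ is the least index with $\chi_j<1$. The complement $Z$
of $\bigcup P_j$ is the origin if $\e>0$, and $\{x=0\}$ if $\e=0$; there $|DU|=1$. On $P_j$, the
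functions $U_k$ with $k<j$ agree with $x$ to second order, and $\chi_k=0$ for $k>j$. Hence
$4^{-j-1}\le1-U_x\le4^{-j}$ and $|D_yU|\le c\e2^{-j}$. For small $\e$ this gives
$2^{j-1}\le\tv\le2^{j+2}$. From $H=-\tv\Delta U-\tv^3D^2U(DU,DU)$ we then infer
\begin{equation}\label{Hj}
|H|\le c2^j\Bigl(\theta_j+\e\sum_{k>j}\theta_k\Bigr)\qquad\text{a.e.\ on }P_j .
\end{equation}
For $j\ge1$ the sections $\{y=\mathrm{const}\}$ of $P_j$ have length at most $2d_j$. Note also
that $d_j\le2^{\gamma(k-j)}d_k$ for $k\ge j$.

For $|x|\ge R_0$ we have $U_x=0$. We multiply $U$ by a slowly varying cut-off function of
$x$ that equals $1$ for $|x|\le R_0$. The product $u_*$ has compact support in $x$, and it
has compact support in $y$ or is independent of $y$. So it is defined on a large
torus. On the modified set $P_0$ it is uniformly space-like, \eqref{Hj} holds up to a
bounded term, and the sections have length at most $cd_0$. The estimates below then
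show that $H\in\cL^p(P_0)$. It remains to choose the $l_k$ so that $g_*\in\cL^p$.

\smallskip
(i) Let $a_0=1$ and $a_j=2^j\Phi(2^{j-1})^{-1/\beta}$ for $j\ge1$. By assumption these numbers are
summable, and so are $l_k=\sum_{j\le k}2^{-\gamma(k-j)}a_j\ge a_k$. If $p=\infty$, take $\e=0$. Then
\eqref{Hj} gives $|H|\le c2^j/a_j=c\Phi(2^{j-1})$ on $P_j$, so $g_*$ is bounded. If $p<\infty$,
take $\e>0$ and $\gamma=1/2p$. Since $p>n$, we have for $k\ge j$
\begin{align*}
\int_{P_j}\theta_k^p&\le c2^{\gamma(k-j)}\int_{\R^{n-1}}d_k^{1-p}dy=c2^{\gamma(k-j)}2^{-k(n-1)}l_k^{n-p}\\
&\le c2^{-(k-j)/2}2^{-j(n-1)}l_j^{n-p}.
\end{align*}
Therefore $\int_{P_j}|H|^p\le c2^{jp\beta}l_j^{n-p}$, and
$\int_{P_j}|g_*|^p\le ca_j^{p-n+1}l_j^{n-p}\le cl_j$. Summing over $j$ shows that $g_*\in L^p$.

\smallskip
(ii) Take $\e>0$ and $l_k=2^{-k/2}$. On the support of $\theta_k$ we have $d_k\approx l_k$ and
$|y|\le c2^{-k}l_k$. Its intersection with $P_j$ thus has measure at most
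$cl_j(2^{-k}l_k)^{n-1}$, and
\[
\norm{\theta_k1_{P_j}}_{n,1}\le c2^{(k-j)/2n}2^{-k(n-1)/n}.
\]
Hence $\norm{H1_{P_j}}_{n,1}\le c2^{j/n}$, and
$\norm{g_*}_{n,1}\le c+c\sum_{j\ge1}2^{j/n}/\Phi(2^{j-1})<\infty$.

\smallskip
For the last assertion let $r=|(x,y)|$ and $u_*=x\,b(r)$, where $b=1-1/\log\log(1/r)$ for
small $r$. Continue $b$ smoothly so that $0\le b<1$, $r|b'|\le(1-b)/2$, and $b=0$ for
large $r$. Then $u_*\in C^1$, $|Du_*|\le(1+b)/2$, and $|Du_*(0)|=1$. Near the origin,
\[
|H|\le c(1-b)^{-3/2}(|b'|+r|b''|)\le\frac c{r\log(1/r)}\in L^n .
\]
In all cases Lemma~\ref{L7} completes the proof.
\end{proof}

\end{document}
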